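\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Pc}{\mathcal P}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mul}{\operatorname{mul}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[Optimal comparison of Maslov indices]{Optimal comparison of Maslov
indices, with applications to conjugate and focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the values that the difference of the Maslov indices of a path,
relative to two reference Lagrangians, can take once the linear position of
these Lagrangians and of the endpoints of the path is prescribed. This gives
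the best possible form of an estimate of Javaloyes and Piccione. We deduce
comparison results for conjugate and focal points, and we disprove a conjecture
on stationary Lorentzian metrics.
\end{abstract}

\maketitle

\section{Introduction}

By Sturm's separation theorem, two nonzero solutions of a scalar second order
linear equation have the same number of zeros in an interval, up to one.
Arnol'd \cite{Arn} extended this fact to optical Hamiltonian systems. Along a
semi-Riemannian geodesic no positivity is available, and the quantities to be
compared are Maslov indices. Javaloyes and Piccione
\cite[Proposition~3.3, Corollary~3.4]{JP} proved that, for a path $\ell$ from
$L_a$ to $L_b$ in the Lagrangian Grassmannian of a $2n$-dimensional symplectic
space, and for any two Lagrangians $L_0,L_1$:
\begin{equation}\label{eq:JP}
|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)|\le
n-\max\{\dim(L_0\cap L_1),\dim(L_a\cap L_b)\}.
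\end{equation}

Zhou, Wu and Zhu \cite{ZWZ} expressed this difference, the H\"ormander index,
through two triple indices; see \cite{BCLS} for bounds in terms of triple
indices. These are indices of quadratic forms, and they depend on the
symplectic form. The estimate \eqref{eq:JP}, on the contrary, depends only on
the position of four subspaces in a vector space. The best estimate of this
kind known to us is due to Barutello, Offin, Portaluri and Wu
\cite[Theorem~2.1]{BOPW}, who replace the right hand side of \eqref{eq:JP} by
$n-\max\{k_1,k_2\}$, where:
\begin{equation}\label{eq:BOPW}
k_1=\min_{i=0,1}\dim(L_a\cap L_b+L_b\cap L_i),\qquad
k_2=\min_{j=a,b}\dim(L_j\cap L_0+L_0\cap L_1).
\end{equation}

In this paper we obtain the optimal estimate of this kind, with no
transversality assumption. From the elementary divisors of a linear pencil we
read off two integers $N$ and $m$. After the usual endpoint correction, the
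difference of the indices is at most $N+\frac m2$ in absolute value. Moreover,
for \emph{every} linear position of the four subspaces we list the values that
occur, and they include both extremes (Theorem~\ref{thm:main}). In the
transverse case $m=0$, and $N$ is the number of Jordan blocks of odd size and
negative eigenvalue of the cross-ratio of the four subspaces. We also find the
exact range when only the dimensions of the intersections are prescribed
(Theorem~\ref{thm:dim}).

Our local computation of the index follows the method of partial signatures of
\cite{GPP}. In the transverse case, Theorem~\ref{thm:main} could also be derived
from the classical canonical form of a pair of quadratic forms \cite{LR}. The
summands appearing in its proof are among the indecomposable quadruples of
Gelfand and Ponomarev \cite{GP}, but neither classification will be needed.

Section~\ref{sec:prel} fixes the notation, and the two theorems are proved in
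Section~\ref{sec:est}. In Section~\ref{sec:comp} we apply them to conjugate and
focal points, and we show that they are already optimal for Riemannian
geodesics. Section~\ref{sec:final} extends Theorem~\ref{thm:main} to Hilbert
spaces, and gives a counterexample to the conjecture on stationary metrics
stated at the end of \cite{JP}.

\section{Preliminaries}\label{sec:prel}

\subsection{Maslov index}
Let $(V,\omega)$ be a real symplectic space of dimension $2n$. Fix transverse
Lagrangians $L,L'$. A Lagrangian transverse to $L'$ is the graph of a map
$T:L\to L'$, and the chart $\varphi_{L,L'}$ sends it to the symmetric form
$\omega(T\cdot,\cdot)$ on $L$. The Maslov indices $\mu_L$ of \cite{JP} and
$\bar\mu_L$ of \cite{RS} are additive by concatenation and invariant under
homotopies with fixed endpoints. For a path $\ell$ in the domain of
$\varphi_{L,L'}$, they are the increments of the coindex and of half the
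signature of $\varphi_{L,L'}(\ell(t))$, respectively. The index $\bar\mu$ is
symplectically invariant, it is additive under direct sums, and it changes sign
with $\omega$. For a path $\Psi$ of symplectomorphisms and Lagrangians $E,F$,
the naturality and antisymmetry of the index of pairs \cite[Section~3]{RS} give:
\begin{equation}\label{eq:anti}
\bar\mu_E(\Psi^{-1}F)=-\bar\mu_F(\Psi E).
\end{equation}

A \emph{quadruple} $\Q=(L_0,L_1;L_a,L_b)$ consists of four Lagrangians. We write
$d_{ij}=\dim(L_i\cap L_j)$ and $d_{ijk}=\dim(L_i\cap L_j\cap L_k)$. If $\ell$ is
a continuous Lagrangian path from $L_a$ to $L_b$, the number
\[h(\Q)=\bar\mu_{L_0}(\ell)-\bar\mu_{L_1}(\ell)\]
depends only on $\Q$ (see Lemma~\ref{lem:rot}). Comparing coindex and
signature, one gets:
\begin{equation}\label{eq:conv}
\mu_{L_0}(\ell)-\mu_{L_1}(\ell)=h(\Q)+\tfrac12(d_{0a}-d_{0b}-d_{1a}+d_{1b}).
\end{equation}
The pairs $0a,0b,1a,1b$ will be called \emph{mixed}. When $n=1$, computing in a
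chart that contains the four lines shows that:
\begin{itemize}
\item[(i)] if the lines are distinct, then $h\in\{-1,0,1\}$, and all three
values occur;
\item[(ii)] if exactly one pair of lines coincides, and this pair is mixed, then
$h=\pm\frac12$, and both values occur;
\item[(iii)] in all other cases $h=0$.
\end{itemize}

\subsection{Splittings}
Let $U\subset V$ be a symplectic subspace, with $\omega$-orthogonal complement
$U^\omega$. We say that $U$ \emph{splits} a Lagrangian $L$ if $L\cap U$ is
Lagrangian in $U$. In this case:
\[L=(L\cap U)\oplus(L\cap U^\omega).\]
Namely, the $U$-component of a vector of $L$ is $\omega$-orthogonal to $L\cap U$,
hence it belongs to $L\cap U$. If $U$ splits the four members of $\Q$, then $\Q$
is the orthogonal sum of quadruples in $U$ and in $U^\omega$, and $h$ is
additive. The next fact is classical.

\begin{lem}\label{lem:triple}
Every triple $(L_i,L_j,L_k)$ of Lagrangians is an orthogonal sum of triples of
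lines in symplectic planes. The number of planes in which the three lines are
distinct is $r_{ijk}=n-d_{ij}-d_{ik}-d_{jk}+2d_{ijk}$.
\end{lem}
\begin{proof}
Suppose that $v\ne0$ lies in two of the Lagrangians. Choose $v'$ with
$\omega(v,v')\ne0$, taking it in the third Lagrangian if $v$ is not there. The
plane spanned by $v,v'$ splits all three, and we proceed by induction. If the
Lagrangians are pairwise transverse, diagonalize $\varphi_{L_i,L_j}(L_k)$. The
formula for $r_{ijk}$ is additive, and it is clear for $n=1$.
\end{proof}

\subsection{The pencil of a quadruple}
Let $A(\lambda)$ be a matrix, analytic near $\lambda_0\in\R$, and put
$u=\lambda-\lambda_0$. Multiplication on both sides by invertible analytic
matrices brings $A$ to its local Smith form
$\operatorname{diag}(1,\dots,1,u^{k_1},\dots,u^{k_r},0,\dots,0)$. The integers
$k_i\ge1$ are uniquely determined up to order, and are called the
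\emph{partial multiplicities} of $A$ at $\lambda_0$. For a linear pencil $A$
they are the degrees of the elementary divisors, so only finitely many points
carry any. The partial multiplicities of a pencil at $\infty$ are those of
$\lambda A(1/\lambda)$ at $0$. We allow $\det A$ to vanish identically.

\begin{defin}\label{def:pencil}
The \emph{pencil} of $\Q$ is:
\[\Pi(\lambda):L_0\oplus L_1\longrightarrow V/L_a\oplus V/L_b,\qquad
\Pi(\lambda)(x,y)=\big([x+\lambda y],[y-\lambda x]\big).\]
We denote by $N=N(\Q)$ the total number of its \emph{odd} partial multiplicities
at points of $\left]0,\infty\right[$, and by $m=m(\Q)$ the total number of its
\emph{even} partial multiplicities at $0$ and at $\infty$.
\end{defin}

The integers $N$ and $m$ are additive under direct sums, and their definition
does not involve $\omega$. Exchanging $L_0$ and $L_1$ replaces $\Pi(\lambda)$ by
$\lambda\Pi(1/\lambda)$, up to the sign of the second component. It therefore
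exchanges the points $0$ and $\infty$, and it preserves $N$ and $m$.

\section{The optimal estimate on the difference of Maslov indices}
\label{sec:est}

\subsection{Prescribed linear position}
Endow $W=V\oplus V$ with the form $\Omega=\omega\oplus\omega$, and set:
\[E=L_0\oplus L_1,\quad F=L_a\oplus L_b,\quad J(x,y)=(y,-x),\quad
\sigma(x,y)=(x,-y).\]
The maps $e^{\theta J}=\cos\theta+J\sin\theta$ and $\sigma$ are symplectic,
$\sigma J=-J\sigma$, and $\sigma$ preserves $E$ and $F$. The pencil
$\Pi(\lambda)$ is the map $E\to W/F$ induced by $1+\lambda J$.

\begin{lem}\label{lem:rot}
Let $\Gamma(\theta)=e^{\theta J}E$, $\theta\in[0,\frac\pi2]$. Then
$h(\Q)=-\bar\mu_F(\Gamma)$.
\end{lem}
\begin{proof}
The map $(\theta,t)\mapsto e^{-\theta J}(L_a\oplus\ell(t))$ is defined on the
rectangle $[0,\frac\pi2]\times[a,b]$, so $\bar\mu_E$ vanishes on its boundary
loop. The side $t=a$ is constant. The sides $\theta=0$ and $\theta=\frac\pi2$
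are $L_a\oplus\ell$ and $\ell\oplus L_a$, with indices $\bar\mu_{L_1}(\ell)$ and
$\bar\mu_{L_0}(\ell)$. Hence the side $t=b$, which is $e^{-\theta J}F$, has
index $h(\Q)$. Now apply \eqref{eq:anti}.
\end{proof}

Let us describe $\Gamma$ near a point $\lambda_0\in\left[0,\infty\right[$, using
the parameter $\lambda=\tan\theta$ and writing $u=\lambda-\lambda_0$. Choose a
Lagrangian $F'\subset W$ transverse to $F$ and to $(1+\lambda_0J)E$. If
$\lambda_0=0$, take $F'$ to be the direct sum of two Lagrangians of $V$, so that
$\sigma F'=F'$. For $v\in E$ write:
\[(1+\lambda J)v=p(\lambda)v+q(\lambda)v\in F\oplus F',\qquad
S(\lambda)(v,v')=\Omega\big(q(\lambda)v,p(\lambda)v'\big).\]
For $\lambda$ near $\lambda_0$ the map $p(\lambda):E\to F$ is invertible, and
the symmetric form $S(\lambda)$ is the pull-back by $p(\lambda)$ of
$\varphi_{F,F'}\big((1+\lambda J)E\big)$. Since $F'\cong W/F\cong F^*$, the
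families $S$, $q$ and $\Pi$ differ by invertible analytic factors. When
$\lambda_0=0$ we also have $p(-\lambda)\sigma=\sigma p(\lambda)$ and
$q(-\lambda)\sigma=\sigma q(\lambda)$, whence:
\begin{equation}\label{eq:even}
S(-\lambda)(\sigma v,\sigma v')=S(\lambda)(v,v').
\end{equation}
By Rellich's theorem \cite[Chapter~II, \S6]{Kato}, an analytic family of
symmetric forms is diagonal in a suitable analytic basis. Each diagonal entry of
$S$ either vanishes identically or is of the form:
\begin{equation}\label{eq:diag}
c_iu^{k_i}+O(u^{k_i+1}),\qquad c_i\ne0.
\end{equation}
The positive $k_i$ are the partial multiplicities of $\Pi$ at $\lambda_0$.

\begin{lem}\label{lem:signs}
There are signs $\epsilon_i,\epsilon'_j\in\{-1,1\}$ such that:
\[h(\Q)=\sum_{i=1}^N\epsilon_i+\frac12\sum_{j=1}^m\epsilon'_j.\]
\end{lem}
\begin{proof}
We compute $\bar\mu_F(\Gamma)$. The signature of $S$ is constant near any point
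that carries no partial multiplicity. By \eqref{eq:diag}, a point
$\lambda_0\in\left]0,\infty\right[$ contributes, for small $\delta>0$:
\[\tfrac12\big(\sign S(\lambda_0+\delta)-\sign S(\lambda_0-\delta)\big)
=\sum_{k_i\text{ odd}}\sign c_i.\]
At $\lambda_0=0$ this same expression vanishes, by \eqref{eq:even}. The
contribution of the initial point is therefore:
\[\tfrac12\big(\sign S(\delta)-\sign S(0)\big)=\frac12\sum_{k_i>0}\sign c_i
=\frac12\sum_{k_i>0\text{ even}}\sign c_i.\]
Since $\sigma\Gamma(\frac\pi2-\theta)=e^{\theta J}(L_1\oplus L_0)$, the final
point is treated in the same way after exchanging $L_0$ and $L_1$. The
conclusion follows from Lemma~\ref{lem:rot}.
\end{proof}

To see that the signs can be chosen freely, we show that each of them is carried
by an orthogonal summand of $\Q$.

\begin{lem}\label{lem:block}
If $N+m>0$, then $\Q$ has an orthogonal summand whose invariants $(N,m)$ are
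equal to $(1,0)$ or to $(0,1)$.
\end{lem}
\begin{proof}
Exchanging $L_0$ and $L_1$ if necessary, we may assume that $\Pi$ has a partial
multiplicity $k$ at $\lambda_0$, where either $\lambda_0>0$ and $k$ is odd, or
$\lambda_0=0$ and $k$ is even.

\smallskip\noindent\emph{Step 1: a chain of vectors.}
The corresponding vector of the diagonalizing basis is an analytic curve
$v(\lambda)=(x(\lambda),y(\lambda))$ in $E$ such that:
\begin{equation}\label{eq:root}
q(\lambda)v(\lambda)=O(u^k),\qquad
S(\lambda)\big(v(\lambda),v(\lambda)\big)=cu^k+O(u^{k+1}),\quad c\ne0.
\end{equation}
If $\lambda_0=0$, then $v^*(\lambda)=\sigma v(-\lambda)$ satisfies
\eqref{eq:root} with the same $c$, by \eqref{eq:even} and because $k$ is even.
By the parallelogram identity, one of $v\pm v^*$ satisfies \eqref{eq:root} with
some nonzero constant. So in this case we may assume that one of the functions
$x,y$ is even and the other is odd.

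Write $v=\sum_iv_iu^i$, with $v_i=(x_i,y_i)$, and set $x_{-1}=y_{-1}=0$. The
first condition in \eqref{eq:root} says that:
\begin{equation}\label{eq:chain}
x_i+\lambda_0y_i+y_{i-1}\in L_a,\qquad y_i-\lambda_0x_i-x_{i-1}\in L_b,
\qquad 0\le i<k.
\end{equation}

\smallskip\noindent\emph{Step 2: its Gram matrix.}
Define:
\[G_{ij}=\Omega(Jv_i,v_j)=\omega(y_i,x_j)+\omega(y_j,x_i).\]
Put $f=pv$, $\hat f=qv$ and $u'=\lambda'-\lambda_0$. Since $E$, $JE$, $F$ and
$F'$ are isotropic:
\begin{align*}
(u-u')\sum_{i,j}G_{ij}u^iu'^j
&=\Omega\big((1+\lambda J)v(\lambda),(1+\lambda'J)v(\lambda')\big)\\
&=\Omega\big(\hat f(\lambda),f(\lambda')\big)
 -\Omega\big(\hat f(\lambda'),f(\lambda)\big)\\
&=c(u^k-u'^k)+\text{terms of total degree}>k.
\end{align*}
Thus $G_{ij}=0$ for $i+j<k-1$, and $G_{ij}=c$ for $i+j=k-1$. In particular,
$G=(G_{ij})_{0\le i,j<k}$ is invertible.

\smallskip\noindent\emph{Step 3: a symplectic subspace.}
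Let $X\subset L_0$ and $Y\subset L_1$ be the spans of the $x_i$ and of the $y_i$
with $i<k$. We claim that $\omega$ pairs $X$ and $Y$ nondegenerately.

Suppose $\lambda_0>0$, and put
$B(\lambda,\lambda')=\omega(y(\lambda),x(\lambda'))$. By \eqref{eq:chain} and
the isotropy of $L_a$ and $L_b$, we have modulo the ideal $(u^k,u'^k)$:
\[\lambda B(\lambda,\lambda')\equiv\lambda'B(\lambda',\lambda),\qquad
\lambda'B(\lambda,\lambda')\equiv\lambda B(\lambda',\lambda).\]
Adding, and dividing by the unit $\lambda+\lambda'$, we get
$B(\lambda,\lambda')\equiv B(\lambda',\lambda)$. Hence
$2\omega(y_i,x_j)=G_{ij}$ for $i,j<k$. This proves the claim, with
$\dim X=\dim Y=k$.

Suppose $\lambda_0=0$. Then the $x_i$ of one parity and the $y_i$ of the other
parity vanish. Sorting the indices by parity, $G$ becomes
$\left(\begin{smallmatrix}0&M\\M^{\mathsf T}&0\end{smallmatrix}\right)$, where
$M$ is the matrix of $\omega$ between the remaining $y_i$ and $x_j$. This proves
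the claim, with $\dim X=\dim Y=k/2$.

In both cases $U=X\oplus Y$ is symplectic, and it splits $L_0$ and $L_1$.

\smallskip\noindent\emph{Step 4: the summand.}
Use the nonzero $x_i$ and $y_i$, in their natural order, as bases of $X$ and
$Y$. Let $Z$ be the nilpotent shift $e_i\mapsto e_{i-1}$ of size $\dim X$. By
\eqref{eq:chain}:
\[L_a\cap U\supset\{(\xi,T\xi)\},\qquad L_b\cap U\supset\{(-T'\eta,\eta)\},\]
where $\xi,\eta$ are arbitrary and:
\[(T,T')=\begin{cases}
(\lambda_0+Z,\lambda_0+Z)&\text{if $\lambda_0>0$},\\
(Z,I)&\text{if $\lambda_0=0$ and $x$ is even},\\
(I,Z)&\text{if $\lambda_0=0$ and $x$ is odd}.
\end{cases}\]
These subspaces have half the dimension of $U$. So the inclusions are
equalities, and $U$ splits $L_a$ and $L_b$ as well. In the coordinates
$\eta-T\xi$ and $\xi+T'\eta$ on the two quotients, the pencil of the summand is:
\[\begin{pmatrix}-T&\lambda I\\-\lambda I&T'\end{pmatrix}.\]
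The coefficient of $\lambda$ is invertible, so there is no partial multiplicity
at $\infty$. The matrices $T,T'$ commute and one of them is invertible. Taking a
Schur complement, the pencil is equivalent to $I\oplus(\lambda^2I-TT')$.
Finally, $TT'$ is similar to a single Jordan block with eigenvalue
$\lambda_0^2$. Hence the only partial multiplicity in $[0,\infty]$ is $k$, at
the point $\lambda_0$.
\end{proof}

\begin{teo}\label{thm:main}
For every quadruple $\Q$ and every continuous Lagrangian path $\ell$ from $L_a$
to $L_b$:
\begin{equation}\label{eq:main}
\Big|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)-\tfrac12(d_{0a}-d_{0b}-d_{1a}+d_{1b})\Big|
=|h(\Q)|\le\rho:=N+\frac m2.
\end{equation}
Keep the four subspaces fixed, and let $\omega$ vary among the symplectic forms
for which they are Lagrangian. Then the set of values of $h(\Q)$ is exactly:
\[\{-\rho,-\rho+1,\dots,\rho\}\quad\text{if $m>0$},\qquad
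\{-N,-N+2,\dots,N\}\quad\text{if $m=0$}.\]
\end{teo}
\begin{proof}
The set displayed is the set of all sums
$\sum_{i=1}^N\epsilon_i+\frac12\sum_{j=1}^m\epsilon'_j$. Since $N$ and $m$ do not
depend on $\omega$, Lemma~\ref{lem:signs} shows that it contains every value of
$h$. With \eqref{eq:conv}, this gives \eqref{eq:main}.

Conversely, apply Lemma~\ref{lem:block} $N+m$ times. It decomposes $\Q$
orthogonally into $N$ summands with invariants $(1,0)$, $m$ summands with
invariants $(0,1)$, and a remainder with invariants $(0,0)$. By
Lemma~\ref{lem:signs}, their indices $h$ are $\pm1$, $\pm\frac12$ and $0$,
respectively. Replacing $\omega$ with $-\omega$ on one summand keeps the four
subspaces Lagrangian, and it changes the sign of $h$ on that summand only. So
all choices of signs occur.
\end{proof}

Consequently, Theorem~\ref{thm:main} implies every universally valid estimate
for $\mu_{L_0}-\mu_{L_1}$ whose terms are invariant under $\mathrm{GL}(V)$. This
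applies in particular to \eqref{eq:JP} and to the estimate of \cite{BOPW}.

\begin{cor}\label{cor:cross}
Assume that $L_0$ and $L_1$ are both transverse to $L_a$ and $L_b$. Let
$Y_{ij}:L_i\to V/L_j$ be the natural isomorphisms, and consider the cross-ratio
\[C=Y_{0a}^{-1}Y_{1a}Y_{1b}^{-1}Y_{0b}\in\mathrm{GL}(L_0).\]
Then $m=0$, and $N$ is the number of Jordan blocks of $C$ having odd size and
negative eigenvalue. Hence $|\mu_{L_0}(\ell)-\mu_{L_1}(\ell)|\le N$, and the
difference has the parity of $N$.
\end{cor}
\begin{proof}
We have
$\Pi(\lambda)=\left(\begin{smallmatrix}Y_{0a}&\lambda Y_{1a}\\
-\lambda Y_{0b}&Y_{1b}\end{smallmatrix}\right)$. Both of its coefficients are
invertible, and it is equivalent to $I\oplus(I+\lambda^2C)$. Its partial
multiplicities at $\lambda_0>0$ are thus the sizes of the Jordan blocks of $C$
with eigenvalue $-\lambda_0^{-2}$.
\end{proof}

For four pairwise transverse Lagrangians, both \eqref{eq:JP} and \cite{BOPW}
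give the bound $n$. Corollary~\ref{cor:cross} gives instead the equality of the
two indices as soon as $C$ has no negative eigenvalue.

\subsection{Prescribed dimensions of the intersections}
If only the dimensions of the intersections are known, the answer takes the
following closed form. The inequalities can also be extracted from the formulas
of \cite{ZWZ}; the main point is that they give the exact range for all data.

\begin{teo}\label{thm:dim}
Set $\kappa=\max\{d_{01}-d_{01a}-d_{01b},\ d_{ab}-d_{0ab}-d_{1ab}\}$. Then:
\begin{equation}\label{eq:dim}
-(n-d_{0a}-d_{1b}-\kappa)\le\mu_{L_0}(\ell)-\mu_{L_1}(\ell)
\le n-d_{0b}-d_{1a}-\kappa.
\end{equation}
Every integer in this interval is attained by a quadruple in $V$ for which all
intersections of two, three or four members have the same dimensions as for $\Q$.
\end{teo}
\begin{proof}
Put $e=d_{0a}+d_{0b}+d_{1a}+d_{1b}$ and:
\[R=n-\tfrac e2-\kappa=\tfrac12\min\{r_{01a}+r_{01b},\ r_{0ab}+r_{1ab}\}.\]
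By \eqref{eq:conv}, inequality \eqref{eq:dim} means that $|h|\le R$. From the
definition of $h$:
\begin{align*}
h(\Q)&=h(L_0,L_1;L_a,L_0)+h(L_0,L_1;L_0,L_b)\\
&=h(L_0,L_a;L_a,L_b)+h(L_a,L_1;L_a,L_b).
\end{align*}
Each term involves only three Lagrangians. By Lemma~\ref{lem:triple}, (ii) and
(iii), its absolute value is at most half of the corresponding $r_{ijk}$. This
proves \eqref{eq:dim}.

It remains to realize the values $h=-R,-R+1,\dots,R$. Suppose that $v\ne0$ lies
in three of the Lagrangians. Choose $v'$ with $\omega(v,v')\ne0$, taking it in
the fourth Lagrangian if $v$ is not there. The plane spanned by $v,v'$ splits
$\Q$, and on it $h$ and all the $r_{ijk}$ vanish. Setting such planes aside, we
may assume that all triple intersections are zero. Lemma~\ref{lem:triple} then
gives $d_{ij}+d_{ik}+d_{jk}\le n$ for every triple.

View the $d_{ij}$ as weights on the edges of the complete graph on
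$\{0,1,a,b\}$. This graph has three perfect matchings. Let $a_i\ge b_i$ be the
two weights in the $i$-th one, and call \emph{heavy} one of its edges of weight
$a_i$. Put $s=\max\{0,a_1+a_2+a_3-n\}$. The three heavy edges form a triangle or
a star. In the first case $s=0$. In the second case, any two heavy edges form a
triangle with the light edge of the remaining matching. So in both cases
$s\le a_i-b_i$ for all $i$. Take the orthogonal sum of the following quadruples:
\begin{itemize}
\item $s$ copies of the quadruple in dimension $4$ given in a chart by the
quadratic forms $0$, $x^2$, $y^2$, $(x+y)^2$ on $\R^2$, with the form $0$ placed
at the center of the star (the central Lagrangian meets each of the others in a
line, and the others are pairwise transverse);
\item for each $i$, $b_i$ planes in which exactly the two pairs of the $i$-th
matching coincide;
\item for each $i$, $a_i-b_i-s$ planes in which only the heavy pair of the
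$i$-th matching coincides;
\item $n-(a_1+a_2+a_3)+s$ planes with four distinct lines.
\end{itemize}
The sum has dimension $2n$, the prescribed $d_{ij}$, and no triple
intersections. Now $R=n-\frac e2-d$, where $d$ is the weight of the heavy edge
of the matching $\{01,ab\}$. This expression is additive over the summands. It
equals $1$ on planes of type (i) and $\frac12$ on planes of type (ii). On every
other summand it equals $0$, so that $h=0$ there by the first part of the proof.
On the planes of types (i) and (ii), $h$ can be chosen freely in $\{-1,0,1\}$
and in $\{\pm\frac12\}$. This gives all the required values.
\end{proof}

For example, let $n=2j$, let the four mixed intersections have dimension $j$,
and let $d_{01}=d_{ab}=0$. The bound in \eqref{eq:JP} is $n$, and the one given
by \eqref{eq:BOPW} is $n/2$, whereas \eqref{eq:dim} says that
$\mu_{L_0}(\ell)=\mu_{L_1}(\ell)$.

\section{Comparison results for conjugate and focal points}\label{sec:comp}

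\subsection{Geodesics and Lagrangian paths}
We use the setting of \cite[Section~4.1]{JP}. Let $\gamma:[a,b]\to M$ be a
geodesic in an $n$-dimensional semi-Riemannian manifold $(M,g)$. Let $\Pc$ be a
submanifold through $\gamma(a)$, nondegenerate and orthogonal to $\gamma$ at
that point. We write $n_-(g,\Pc)$ and $n_+(g,\Pc)$ for the index and coindex of
$g$ on $T_{\gamma(a)}\Pc$.

The Jacobi fields along $\gamma$, identified with their initial data, form a
symplectic space $V$. Those vanishing at $t$ form a Lagrangian $\ell(t)$, and we
set $L_0=\ell(a)$. The $\Pc$-Jacobi fields form a Lagrangian $L_\Pc$, with
$\dim(L_0\cap L_\Pc)=n-\dim\Pc$. The multiplicities of $t$ as a conjugate and as
a focal instant are:
\[\mul(t)=\dim(\ell(t)\cap L_0),\qquad \mul_\Pc(t)=\dim(\ell(t)\cap L_\Pc).\]
Let $\varepsilon>0$ be so small that $\left]a,a+\varepsilon\right]$ contains no
conjugate or focal instant. By \cite[Section~4.1]{JP}:
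\begin{equation}\label{eq:initial}
\mu_{L_0}(\ell|_{[a,a+\varepsilon]})-\mu_{L_\Pc}(\ell|_{[a,a+\varepsilon]})
=n_+(g,\Pc).
\end{equation}

\subsection{Comparison results}
Let $Y_0(t):L_0\to T_{\gamma(t)}M$ and $Y_\Pc(t):L_\Pc\to T_{\gamma(t)}M$ be the
evaluation maps. Evaluation identifies $V/\ell(t)$ with $T_{\gamma(t)}M$. Hence
the pencil of $(L_0,L_\Pc;\ell(\alpha),\ell(\beta))$ is:
\[\begin{pmatrix}Y_0(\alpha)&\lambda Y_\Pc(\alpha)\\
-\lambda Y_0(\beta)&Y_\Pc(\beta)\end{pmatrix}.\]
Thus Theorem~\ref{thm:main} is the optimal comparison that uses only the values
of the Jacobi fields at $\alpha$ and $\beta$, and neither their derivatives nor
the metric. In particular, we get the following refinement of
\cite[Proposition~4.3]{JP}.

\begin{cor}
Let $\alpha<\beta$ be instants in $\left]a,b\right]$ that are neither conjugate
nor focal. Let $N$ be the number of Jordan blocks of odd size and negative
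eigenvalue of $C=Y_0(\alpha)^{-1}Y_\Pc(\alpha)Y_\Pc(\beta)^{-1}Y_0(\beta)$. Then:
\[\big|\mu_{L_0}(\ell|_{[\alpha,\beta]})-\mu_{L_\Pc}(\ell|_{[\alpha,\beta]})\big|
\le N\le\dim\Pc.\]
\end{cor}
\begin{proof}
Apply Corollary~\ref{cor:cross}, and note that $C$ is the identity on
$L_0\cap L_\Pc$.
\end{proof}

For instance, if $g$ is Riemannian and $C$ has no negative eigenvalue, then
$[\alpha,\beta]$ contains as many focal as conjugate instants, counted with
multiplicity. The next result sharpens \cite[Proposition~4.7]{JP}, where the
bounds are $-n_-(g,\Pc)$ and $\dim\Pc$.

\begin{cor}
Let $c=\dim(L_0\cap L_\Pc\cap\ell(b))$, so that
$c\le\min\{\mul(b),\mul_\Pc(b)\}$. Then:
\begin{multline*}
-n_-(g,\Pc)+\mul(b)-c\le
\mu_{L_\Pc}(\ell|_{[a+\varepsilon,b]})-\mu_{L_0}(\ell|_{[a+\varepsilon,b]})\\
\le n_+(g,\Pc)-\mul_\Pc(b)+c.
\end{multline*}
\end{cor}
\begin{proof}
For the quadruple $(L_0,L_\Pc;L_0,\ell(b))$ we have $\kappa=-c$, and
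\eqref{eq:dim} reads:
\[\mul_\Pc(b)-c\le\mu_{L_0}(\ell)-\mu_{L_\Pc}(\ell)\le\dim\Pc-\mul(b)+c.\]
Subtract this from \eqref{eq:initial}.
\end{proof}

Every quadruple arises from a geodesic, up to a trivial summand. So
Theorems~\ref{thm:main} and~\ref{thm:dim} are optimal even in Riemannian
geometry.

\begin{prop}
Let $\Q$ be a quadruple in dimension $2n$. There exist a geodesic
$\gamma:[0,5]\to M$ in a Riemannian manifold of dimension $n+1$ and an initial
submanifold $\Pc$ with the following property. The quadruple
$(L_0,L_\Pc;\ell(2),\ell(5))$ is symplectically isomorphic to the orthogonal sum
of $\Q$ and of a plane in which the first two lines coincide.
\end{prop}
The additional plane has $h=0$ for every symplectic form, so it also has $N=m=0$.
\begin{proof}
On a neighborhood of the $t$-axis in $\R^{n+1}$ consider the metric
\[g=\Big(1-\sum_i\nu_i^2x_i^2\Big)\,dt^2+\sum_idx_i^2,\]
and let $\gamma$ be the $t$-axis. The normal Jacobi equation is
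$x_i''=-\nu_i^2x_i$. In the $i$-th plane, and in suitable linear coordinates,
$\ell(t)$ is the line of angle $\nu_it$ modulo $\pi$.

A triple of lines in a symplectic plane has six possible isomorphism types: all
lines equal, exactly two equal (three types), or all distinct (two
orientations). The triple $(\ell(0),\ell(2),\ell(5))$ realizes them for
$\nu_i=\pi,\frac\pi2,\frac\pi3,\frac\pi5,\frac\pi{10},\frac\pi4$. By
Lemma~\ref{lem:triple} we can thus choose the $\nu_i$, and a symplectomorphism
onto the space of normal Jacobi fields, carrying $(L_0,L_a,L_b)$ to the normal
part of $(\ell(0),\ell(2),\ell(5))$.

Add to the image of $L_1$ the line spanned by the Jacobi field $t\dot\gamma(t)$.
We obtain a Lagrangian whose fields are all orthogonal to $\dot\gamma$ at $t=0$.
By \cite[Lemma~4.1]{JP}, every such Lagrangian is of the form $L_\Pc$.
\end{proof}

\section{Final remarks}\label{sec:final}

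\subsection{Infinite dimensions}
The bound \eqref{eq:main} does not mention $n$, and it persists in situations
where $n-\dim(L_0\cap L_1)$, the rank of $L_0\to V/L_1$, is infinite. Let $V$ be
a separable real Hilbert space. Symplectic forms are now bounded and induce an
isomorphism $V\to V^*$, and Lagrangian means $L=L^\omega$.

We use three known facts. First, the Maslov index is defined for paths of
Fredholm pairs, with the formal properties recalled in Section~\ref{sec:prel};
in a chart it counts the eigenvalues that cross zero \cite{BZ,Fur,GPP}. Second,
the Lagrangians forming a Fredholm pair with a given one constitute a path
connected space \cite{Fur}. Third, any two Lagrangians have a common Lagrangian
complement \cite{PT2}.

\begin{prop}
Assume that $L_0\to V/L_1$ is compact, and that $(L_0,\ell(t))$ is a Fredholm
pair for all $t$. Then $\Pi(\lambda)$ is Fredholm for every real $\lambda$, the
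numbers $N$ and $m$ are finite, and Theorem~\ref{thm:main} holds.
\end{prop}
\begin{proof}
The map $L_1\to V/L_0$ is compact too, being the transpose of $L_0\to V/L_1$ up
to sign. Hence the orthogonal projections onto $L_0$ and $L_1$ differ by a
compact operator. The orthogonal projection $K:L_1\to L_0$ is then Fredholm, and
it differs from the inclusion of $L_1$ in $V$ by a compact operator. Modulo
compact operators, the map $E\to W/(L_a\oplus\ell(t))$ induced by $e^{\theta J}$
is therefore the composition of $I\oplus K$, of a rotation of $L_0\oplus L_0$,
and of the Fredholm map $L_0\oplus L_0\to V/L_a\oplus V/\ell(t)$. So $\Pi$ and
all the pairs in the proof of Lemma~\ref{lem:rot} are Fredholm, and that proof
applies.

The forms $S(\lambda)$ are now Fredholm. By analytic perturbation theory
\cite[Chapter~VII, \S\S1,\,3]{Kato}, near $\lambda_0$ they split analytically
into an invertible part and a finite dimensional part, which carries the
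eigenvalues close to zero. Rellich's theorem applies to the latter, and yields
\eqref{eq:diag} and the partial multiplicities. The points carrying partial
multiplicities do not accumulate in the compact set $[0,\infty]$, so $N$ and $m$
are finite.

Lemma~\ref{lem:signs} follows by taking signatures on the finite dimensional
part. At $\lambda_0=0$ we use the product inner product on $E$. For it $\sigma$
is an isometry, so $S(\delta)$ and $S(-\delta)$ have the same spectrum. The
proofs of Lemma~\ref{lem:block} and Theorem~\ref{thm:main} split off finitely
many finite dimensional summands, and need no change.
\end{proof}

\subsection{Stationary metrics}
It is conjectured in \cite[Section~5]{JP} that, in a stationary Lorentzian
manifold, every conjugate point is nondegenerate and contributes its
multiplicity to the Maslov index. Related questions appear in \cite{GMPT}. If
true, this would turn the results of Section~\ref{sec:comp} into statements on
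numbers of conjugate points for spacelike geodesics in such manifolds. Without
stationarity, conjugate points are known to behave wildly \cite{Hel,PT1}. The
same happens in the stationary case.

\begin{prop}\label{prop:stat}
Let $\psi:\R\to\R$ be smooth, with $\psi(0)=0$ and $\phi(t):=t^2-\psi'(t)>0$ for
all $t$. Consider on $\R^3$ the Lorentzian metric
\[g=dt^2+dx^2-\phi(t)^{-1}(dz-2t\,dx)^2,\]
for which $\partial_z$ is a timelike Killing field. The conjugate instants
$t_0>0$ along the geodesic $\gamma(t)=(t,0,0)$ are the zeros of $\psi$, and they
have multiplicity one. Such an instant is nondegenerate if and only if
$\psi'(t_0)\ne0$, and then it contributes $\sign\psi'(t_0)$ to the Maslov index.
\end{prop}
\begin{proof}
Write $g=dt^2+g_t$. In the coordinates $(z,x)$:
\[g_t^{-1}=\begin{pmatrix}3t^2+\psi'&2t\\2t&1\end{pmatrix},\qquad
H(t):=\int_0^tg_\tau^{-1}\,d\tau=
\begin{pmatrix}t^3+\psi&t^2\\t^2&t\end{pmatrix}.\]
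The momenta conjugate to $z$ and $x$ are constant along geodesics. Linearizing,
the normal Jacobi fields along $\gamma$ that vanish at $0$ are $H(t)\zeta$, with
$\zeta\in\R^2$. Now $\det H(t)=t\psi(t)$, and at a zero $t_0>0$ of $\psi$ the
kernel of $H(t_0)$ is spanned by $\zeta=(1,-t_0)$. The covariant derivative of
the corresponding field at $t_0$ is $g_{t_0}^{-1}\zeta$. Its squared length is
$\zeta^{\mathsf T}g_{t_0}^{-1}\zeta=\psi'(t_0)$. A conjugate instant is
nondegenerate when $g$ is nondegenerate on the space of these derivatives, and
its contribution is then the signature of $g$ on that space
\cite[Section~4.1]{JP}.
\end{proof}

Take $\psi(t)=-\frac13t(t-1)(t-2)$, so that $\phi(t)=2t^2-2t+\frac23>0$. The
metric is real-analytic, and the conjugate instant $t_0=2$ contributes $-1$.
This disproves the conjecture.

Moreover, every compact set $K\subset\left]0,\infty\right[$ is the set of
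conjugate instants for a metric of this family. Choose a smooth function $\chi$
with zero set $K$, equal to $1$ outside a compact subset of
$\left]0,\infty\right[$. Then $\psi(t)=-\delta t\chi(t)$ satisfies the
hypotheses of Proposition~\ref{prop:stat} for small $\delta>0$.

The geodesic $\gamma$ is orthogonal to $\partial_z$. This does not conflict with
\cite{CJP}, whose result on such geodesics concerns the \emph{focal} Maslov
index.

\begin{thebibliography}{99}

\bibitem{Arn} V. I. Arnol'd, \emph{The Sturm theorems and symplectic geometry},
Funct. Anal. Appl. \textbf{19} (1985).

\bibitem{BOPW} V. L. Barutello, D. Offin, A. Portaluri, L. Wu, \emph{Sturm
theory with applications in geometry and classical mechanics}, Math. Z.
\textbf{299} (2021); arXiv:2005.08034.

\bibitem{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin, S. Sukhtaiev, \emph{The
Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a
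symmetric operator}, arXiv:2311.06701.

\bibitem{BZ} B. Booss-Bavnbek, C. Zhu, \emph{The Maslov index in symplectic
Banach spaces}, Mem. Amer. Math. Soc. \textbf{252} (2018); arXiv:1406.0569.

\bibitem{CJP} E. Caponio, M. \'A. Javaloyes, P. Piccione, \emph{Maslov index in
semi-Riemannian submersions}, arXiv:0905.0345.

\bibitem{Fur} K. Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the
Maslov index}, J. Geom. Phys. \textbf{51} (2004).

\bibitem{GP} I. M. Gelfand, V. A. Ponomarev, \emph{Problems of linear algebra
and classification of quadruples of subspaces in a finite-dimensional vector
space}, Colloq. Math. Soc. J\'anos Bolyai \textbf{5}, North-Holland, 1972.

\bibitem{GPP} R. Giamb\`o, P. Piccione, A. Portaluri, \emph{On the Maslov index
of Lagrangian paths that are not transversal to the Maslov cycle.
Semi-Riemannian index theorems in the degenerate case}, arXiv:math/0306187.

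\bibitem{GMPT} F. Giannoni, A. Masiello, P. Piccione, D. V. Tausk, \emph{A
generalized index theorem for Morse--Sturm systems and applications to
semi-Riemannian geometry}, arXiv:math/9908056.

\bibitem{Hel} A. D. Helfer, \emph{Conjugate points on spacelike geodesics or
pseudo-self-adjoint Morse--Sturm--Liouville systems}, Pacific J. Math.
\textbf{164} (1994).

\bibitem{JP} M. \'A. Javaloyes, P. Piccione, \emph{Comparison results for
conjugate and focal points in semi-Riemannian geometry via Maslov index},
Pacific J. Math. \textbf{243} (2009); arXiv:0808.1358, whose numbering we follow.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd
ed., Springer, 1976.

\bibitem{LR} P. Lancaster, L. Rodman, \emph{Canonical forms for Hermitian matrix
pairs under strict equivalence and congruence}, SIAM Rev. \textbf{47} (2005).

\bibitem{PT1} P. Piccione, D. V. Tausk, \emph{On the distribution of conjugate
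points along semi-Riemannian geodesics}, Comm. Anal. Geom. \textbf{11} (2003).

\bibitem{PT2} P. Piccione, D. V. Tausk, \emph{Complementary Lagrangians in
infinite dimensional symplectic Hilbert spaces}, An. Acad. Brasil. Ci\^enc.
\textbf{77} (2005).

\bibitem{RS} J. Robbin, D. Salamon, \emph{The Maslov index for paths}, Topology
\textbf{32} (1993).

\bibitem{ZWZ} Y. Zhou, L. Wu, C. Zhu, \emph{H\"ormander index in
finite-dimensional case}, Front. Math. China \textbf{13} (2018).

\end{thebibliography}

\end{document}
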